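# Classification of Exactly Solvable BCS-BEC Crossover Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hamiltonians of Cooper pair levels and molecular modes, with arbitrary pair hopping and density interactions, that are solved by Richardson's product ansatz. We assume no separability, no particular form of the pair operators and no conserved operators. With six or more levels there are exactly two classes, and at most two modes can take part. The first class is of Richardson–Gaudin type. The second contains a new exactly solvable family, in which a hard-core molecule is coupled to the pair levels, for example through a semicircle law. This family has no nontrivial two-body conserved operator of the form considered. We also prove that the solvability conditions of Birrell, Isaac and Links are necessary, and that one nondegenerate factorised two-pair eigenstate already forces them.

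## 1 Introduction

Models of the BCS-BEC crossover couple Cooper pairs to bosonic molecules [1,2]. The exactly solvable examples descend from Richardson's solution of the reduced BCS model [3], whose eigenstates are products of collective pair creation operators.

The usual construction starts from commuting two-body operators and then diagonalises them. It yields the Richardson–Gaudin models [4–8] and their extensions by a bosonic mode [9–12]. It cannot decide which Hamiltonians are solved by a product ansatz, since it presupposes the conserved operators.

Birrell, Isaac and Links [13,14] instead applied the ansatz directly to a separable Hamiltonian with one mode. By choosing particular constraints they obtained two solvable families, one without molecular self-interaction and one without pair scattering. Their conditions are sufficient, and they proposed relaxing separability and admitting further interactions. The anisotropic central spin model has been treated by a similar direct method [15].

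Here we solve the constraints in general, which gives necessary and sufficient conditions (Theorem 1). Besides the Richardson–Gaudin Hamiltonians we find a family that, to our knowledge, is new (Theorem 2). It includes an XX central spin model with *unequal* bath fields. The XX model solved in [16] has a uniform bath field. Theorems 3 and 4 are converses to the result of [14].

Section 2 introduces the Hamiltonian and Section 3 derives the classification. Section 4 studies the new family, and Section 5 returns to the models of [14].

## 2 Variational pairing Hamiltonian

Consider $n$ sites. Operators on different sites commute, and

$$[N_k,b_k^\dagger]=b_k^\dagger,\qquad [b_k,b_k^\dagger]=1-2\theta_kN_k .$$

A *level* holding up to $\Omega_k$ pairs has $\theta_k=1/\Omega_k$, so a hard-core level has $\theta_k=1$. A bosonic *mode* has $\theta_k=0$. The Hamiltonian is

$$H=\sum_kT_{kk}N_k+\sum_{i\ne k}T_{ik}b_i^\dagger b_k+\frac12\sum_{i,k}V_{ik}N_i(N_k-\delta_{ik}),\tag{1}$$

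with $T$ Hermitian and $V$ real symmetric. It commutes with $N=\sum_kN_k$.

We assume throughout that there are at least six levels, and that $T$ is irreducible, meaning that its hopping graph is connected. The number of modes is arbitrary. Since $V_{kk}$ has no effect on a hard-core site, we call an index pair $(i,k)$ *admissible* unless $i=k$ and $\theta_k=1$.

The Hamiltonian of [14] is the special case with $L$ hard-core levels and one mode,

$$H=\alpha N_0+\kappa N_0^2+\sum_{k=1}^Lf_kN_k-\beta(b_0Q+b_0^\dagger Q^\dagger)-\sigma QQ^\dagger,\qquad Q=\sum_{k=1}^Lg_kb_k^\dagger .\tag{2}$$

For $\beta\neq0$, the two sets of conditions found there can be written together as

$$\kappa\sigma=0,\qquad |g_k|^2=c_2f_k-c_1,\qquad c_2(\beta^2+\sigma\alpha)-\sigma c_1=\kappa .\tag{3}$$

## 3 Variational approach for necessary and sufficient conditions

For $u\in\mathbb C^n$ let $C(u)=\sum_ku_kb_k^\dagger$. We write $u\cdot v=C(u)C(v)$. This operator is determined by its components $u_iv_k+u_kv_i$ for admissible $(i,k)$. The double commutator

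$$B(u,v)=[[H,C(u)],C(v)]=\sum_{i,k}V_{ik}u_iv_kb_i^\dagger b_k^\dagger-2\sum_{i\ne k}\theta_kT_{ik}u_kv_kb_i^\dagger b_k^\dagger$$

contains only creation operators. For $|\Psi\rangle=\prod_{j=1}^MC(u^j)|0\rangle$ it follows that

$$H|\Psi\rangle=\sum_jC(Tu^j)|\Psi_j\rangle+\sum_{j<l}B(u^j,u^l)|\Psi_{jl}\rangle,$$

where subscripts indicate omitted factors.

**Definition.** $H$ is *solvable by the product ansatz* if there are vector functions $u(y),D(y)$ and scalar functions $\varepsilon(y),w(y),K(x,y)$ and $c(x,y)=c(y,x)$, meromorphic in arguments ranging over a connected Riemann surface, such that:

- **(S1)** $Tu(y)=\varepsilon(y)u(y)+w(y)D(y)$;
- **(S2)** $B(u(x),u(y))=K(x,y)\,D(x)\cdot u(y)+K(y,x)\,u(x)\cdot D(y)+c(x,y)\,u(x)\cdot u(y)$;
- **(S3)** the projective curve $y\mapsto u(y)$ contains a basis of eigenvectors of $T$.

Conditions (S1) and (S2) express the usual off-shell structure of the Bethe ansatz, with one unwanted vector $C(D(y_j))|\Psi_j\rangle$ for each rapidity. In [14] the direction of $D$ is prescribed, whereas here it is free. For every $M$, the state with $u^j=u(y_j)$ satisfies $H|\Psi\rangle=E|\Psi\rangle$ when

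$$w(y_j)+\sum_{l\ne j}K(y_j,y_l)=0,\qquad E=\sum_j\varepsilon(y_j)+\sum_{j<l}c(y_j,y_l).\tag{4}$$

Condition (S3) asks that the ansatz be complete for one pair. It implies that **the functions $u_k$ are linearly independent**, which we use repeatedly.

We may rescale $u$ or $D$ by a function, or add a function times $u$ to $D$. These changes only redefine the scalar functions.

### 3.1 Reduction of the constraints

We write $\mathbf 1=(1,\dots,1)$ and $\delta_m$ for the $m$th coordinate vector. The first two lemmas handle the missing equations on hard-core sites.

**Lemma 1.** Suppose $\sum_kS_k\zeta_k^2$ vanishes for all $\zeta$ in the annihilator of a subspace $U$. Let $F=\{k:S_k\neq0\}$, and let $U_F$ consist of the vectors of $U$ supported in $F$. Then $|F|\le2\dim U_F$.

*Proof.* The projection of the annihilator to $\mathbb C^F$ has dimension $|F|-\dim U_F$. It is isotropic for a nondegenerate form, so its dimension is at most $|F|/2$. ∎

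**Lemma 2.** On a set of at least five sites, let $d$ be a vector that is not constant on the complement of any two sites. If $d_i\xi_k+d_k\xi_i+\xi'_i+\xi'_k=0$ for all $i\ne k$, then $\xi=\nu\mathbf 1$ and $\xi'=-\nu d$ for a scalar $\nu$.

*Proof.* View the vectors as linear forms. The quadratic form $d\,\xi+\mathbf 1\,\xi'$ is diagonal and vanishes on the annihilator of $U=\mathrm{span}(d,\mathbf 1)$. Lemma 1 gives $|F|\le4$. Hence $\mathbf 1\notin U_F$, so $\dim U_F\le1$ and $|F|\le2$. By hypothesis $U_F=0$, so $F$ is empty. Thus $d\,\xi=-\mathbf 1\,\xi'$ as polynomials, and unique factorisation gives the result. ∎

Put $d_k(y)=D_k(y)/u_k(y)$. Fix a generic $y$, and write $v=u(y)$ and $d_k=d_k(y)$. Define the functions of $x$

$$t_k=\frac{u_k(x)}{v_k},\qquad Y=K(y,x),\qquad q_k=\big(K(x,y)d_k(x)+c(x,y)\big)t_k,$$

and the numbers

$$A_{ik}=V_{ik}-2\theta_iT_{ki}\frac{v_i}{v_k}\quad(i\ne k),\qquad A_{kk}=V_{kk}.$$

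After division by $v_iv_k$, the admissible components of (S2) read

$$A_{ik}t_i+A_{ki}t_k=Y(d_kt_i+d_it_k)+q_i+q_k .\tag{5}$$

The left side is a component of $\sum_mt_m\,\delta_m\cdot A_m$, where $A_m$ is the $m$th row of $A$.

**Lemma 3.** Suppose there are numbers $\eta_m$ and a function $\rho(x)$ with

$$(Y-\eta_m)\,t_m=\rho\qquad\text{for all }m.\tag{6}$$

Then (5) is equivalent to

$$A_{mk}=\eta_m(d_k-d_m)+K(x,y)d_m(x)+K(y,x)d_m+c(x,y)\tag{7}$$

for all admissible $(m,k)$.

*Proof.* By (6), equation (5) says that $\sum_mt_m\,\delta_m\cdot(A_m-\eta_md)=\mathbf 1\cdot(q+\rho d)$. The vectors $t(x)$ span $\mathbb C^n$, so each $\delta_m\cdot(A_m-\eta_md)$ has the form $\mathbf 1\cdot\xi$. The components avoiding $m$ give $\xi_i+\xi_k=0$, hence $\xi=s_m\delta_m$. Therefore $A_{mk}=\eta_md_k+s_m$, and then $q_m+\rho d_m=s_mt_m$. Inserting $q_m$ and (6) gives (7). The steps reverse. ∎

**The function $Y$ is not constant.** Suppose $K$ does not depend on its second argument. Then (6) holds with $\eta_m=Y$ and $\rho=0$. By (7), $A_{mk}-A_{m'k}$ is independent of $y$ for distinct $m,m',k$. So $\theta_mT_{km}u_m-\theta_{m'}T_{km'}u_{m'}$ is a constant multiple of $u_k$. This forces $\theta_mT_{km}=0$ for all $k\neq m$, contrary to irreducibility. Hence $Y$ is nonconstant for generic $y$.

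Let $I$ be a largest set of sites on which the functions $d_k$ coincide, and let $J$ be its complement. Subtracting a multiple of $u$ from $D$, we arrange $d_k\equiv0$ on $I$. The set $J$ is not empty, since otherwise (S1) would make $T$ scalar.

**Consequences of $|J|\le3$.** In this case $|I|\ge3$. For $i,k\in I$, equation (5) becomes

$$(A_{ik}-c)t_i=-(A_{ki}-c)t_k .$$

Multiplying these relations around a triangle gives a cubic equation for $c(x,y)$, with nonzero leading coefficient and coefficients independent of $x$. So $c$ does not depend on $x$, and by symmetry it is constant.

Subtract $\frac c2N(N-1)$ from $H$, making $c=0$. Then $q_k=0$ and $A_{ik}=0$ on $I$. Letting $y$ vary, we obtain

$$V_{ik}=0\quad(i,k\in I\text{ admissible}),\qquad \theta_iT_{ki}=0\quad(i\ne k\text{ in }I).\tag{8}$$

### 3.2 Case 1: $|J|\ge2$

We first prove that (6) holds for every generic $y$.

**Suppose $|J|\ge4$.** The vectors $t(x)$ span $\mathbb C^n$, so (5) gives $\delta_m\cdot A_m=d\cdot\xi+\mathbf 1\cdot\xi'$ for each $m$, with some vectors $\xi,\xi'$. Lemma 2 applies on the sites other than $m$. After removing the trivial solution $(\nu\mathbf 1,-\nu d)$, we have $\xi=\eta_m\delta_m$ and $\xi'=s_m\delta_m$. Thus $A_{mk}=\eta_md_k+s_m$. Equation (5) becomes

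$$d\cdot\big((Y-\eta_m)t_m\big)_m+\mathbf 1\cdot\big(q_m-s_mt_m\big)_m=0,$$

and a second application of Lemma 2 gives (6).

**Suppose $|J|=2$ or $3$.** For $i\in J$ and $k\in I$, equation (5) is

$$A_{ik}t_i+A_{ki}t_k=Yd_it_k+q_i .$$

Eliminating $Y$ between two sites $i,j\in J$ gives

$$(d_jA_{ki}-d_iA_{kj})t_k+d_jA_{ik}t_i-d_iA_{jk}t_j=d_jq_i-d_iq_j .$$

The right side does not depend on $k$. Comparing two values of $k$ shows that $A_{ki}=\eta_kd_i$ and $A_{ik}=s_i$, with $\eta_k$ independent of $i$ and $s_i$ independent of $k$. Hence

$$(Y-\eta_k)t_k=(s_it_i-q_i)/d_i=:\rho .$$

This is (6) on $I$. Since $Y$ is nonconstant, $\rho\not\equiv0$ and the $\eta_k$ are distinct. It remains to treat the sites $i\in J$.

If $\theta_i\ne1$, the $(i,i)$ component of (5) gives (6) with $\eta_i=(A_{ii}-s_i)/d_i$.

If $\theta_i=1$, take $k\ne k'$ in $I$. The equality $A_{ik}=A_{ik'}$ holds for all generic $y$, so

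$$\frac{V_{ik}-V_{ik'}}{u_i}=\frac{2T_{ki}}{u_k}-\frac{2T_{k'i}}{u_{k'}} .$$

If $V_{ik}=V_{ik'}$, then $T_{ki}=T_{k'i}=0$. Hermiticity then gives $A_{ki}=A_{k'i}$, contradicting $\eta_k\neq\eta_{k'}$. So $1/t_i$ is a linear combination of $1/t_k$ and $1/t_{k'}$. Its coefficients sum to one, because every $t_m$ equals $1$ at $x=y$. This proves (6) for $i$.

**The hopping matrix.** By (6), the functions $1/u_k$ span a two-dimensional space. We may therefore rescale $u$ and pass to a local coordinate in which

$$u_k(y)=\frac{r_k}{y-z_k},$$

with $r_k\ne0$ and distinct $z_k$. Any Möbius change of this coordinate that keeps the $z_k$ finite is allowed. By (S1),

$$\frac{(Tu)_k}{u_k}-\frac{(Tu)_m}{u_m}=w(y)\big(d_k(y)-d_m(y)\big).$$

The left side is rational on the Riemann sphere, with at most simple poles at $z_1,\dots,z_n$. By (S3) it vanishes at $n$ distinct points that do not depend on $k,m$. None of these points is a $z_j$, since no $\delta_j$ is an eigenvector of $T$. Rational functions with these properties form a one-dimensional space.

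After redefining $D$, we may thus assume that the $d_k=e_k$ are constants, not all equal, and that

$$w(y)=w_\infty+\sum_m\frac{w_m}{y-z_m}$$

has $n$ distinct zeros on the sphere. The redefinition multiplies $Y$ by a number, so (6) persists.

Put $X_{km}=(e_k-e_m)/(z_k-z_m)$ and $X_{kk}=0$. Condition (S1) is now

$$\sum_mT_{km}\frac{r_m}{r_k}\frac{y-z_k}{y-z_m}=\varepsilon(y)+e_kw(y).$$

Comparing residues and values at infinity shows that this is equivalent to $\varepsilon(y)=\varepsilon_\infty-\sum_me_mw_m/(y-z_m)$ together with

$$T_{km}=-\frac{r_k}{r_m}w_mX_{km}\quad(k\ne m),\qquad T_{kk}=\varepsilon_\infty+w_\infty e_k+\sum_mw_mX_{km}.\tag{9}$$

Matrices of this form are familiar from the theory of commuting matrix families [17].

**The interaction.** By (6), $t_k/t_m=(Y-\eta_m)/(Y-\eta_k)$. Hence $Y$ is a Möbius function of $x$ with a pole at $x=y$, and it takes the value $\eta_m$ at $x=z_m$. Write $K(y,x)=P(y,x)/(y-x)$, where $P$ is affine in its second argument. Equation (7) becomes

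$$V_{mk}+2\theta_mw_mX_{km}\frac{y-z_k}{y-z_m}=c(x,y)+\big(K(x,y)+K(y,x)\big)e_m+\frac{P(y,z_m)}{y-z_m}(e_k-e_m).\tag{10}$$

Subtract two such equations with $e_k\ne e_{k'}$. This shows that $P(y,z_m)$ is affine in $y$ for every $m\neq k,k'$. So $P$ is affine in each argument, and we can write

$$P(x,y)=a(x-y)-2p(x,y),\qquad K(x,y)=a-\frac{2p(x,y)}{x-y},$$

with $p$ symmetric and affine in each argument.

Then $K(x,y)+K(y,x)=2a$, and (10) forces $c$ to be constant. For $k\neq m$, both sides of (10) are a constant plus a simple pole at $y=z_m$. Matching the residues, and the values at $y=z_k$, shows that (10) is equivalent to

$$\theta_mw_m=p(z_m,z_m),\qquad V_{km}=c+a(e_k+e_m)-2X_{km}\,p(z_k,z_m).\tag{11}$$

The formula for $V$ also covers admissible $k=m$.

Conversely, (9) and (11) give (S1) and, by Lemma 3, (S2). The $n$ zeros of $w$ give (S3).

### 3.3 Case 2: $|J|=1$

Write $J=\{*\}$. We call $*$ the centre and $I$ the bath, and normalise $u_*=1$ and $D=\delta_*$. Put $f_k=T_{kk}$ and $g_k=T_{k*}$ for $k\in I$.

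By (8) and Hermiticity, a bath level is coupled only to the centre. So (S1) gives $(\varepsilon-f_k)u_k=g_k\neq0$. By independence, $\varepsilon$ is nonconstant and the $f_k$ are distinct. Taking $\varepsilon$ as the coordinate, we have $u_k=g_k/(y-f_k)$.

The $(*,k)$ component of (S2) is

$$V_{*k}\big(u_k(x)+u_k(y)\big)-2\theta_k\bar g_ku_k(x)u_k(y)-2\theta_*g_k=K(x,y)u_k(y)+K(y,x)u_k(x).\tag{12}$$

For a bath level this becomes

$$V_{*k}(x+y-2f_k)-2\theta_k|g_k|^2-2\theta_*(x-f_k)(y-f_k)=K(x,y)(x-f_k)+K(y,x)(y-f_k).$$

The right side is affine in $f_k$. The same must hold for the coefficient of $x+y$ on the left, and for the constant term. Therefore

$$V_{*k}=\mu+\lambda f_k,\qquad \theta_k|g_k|^2=p(f_k),\qquad p(y)=p_0+p_1y-(\lambda+\theta_*)y^2,\tag{13}$$

with real constants $\lambda,\mu,p_0,p_1$. Solving for $K$ gives

$$K(x,y)=\mu+\lambda y-\frac{2p(y)}{x-y}.\tag{14}$$

Now consider the bath modes. Let $\hat T$ be their block of $T$, let $\hat g$ be their couplings to the centre, and let $\hat V=\mathrm{diag}(V_{*k})$. Their components of $u$ are

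$$(x-\hat T)^{-1}\hat g=\sum_j\frac{\hat g_j}{x-\phi_j},$$

where $\hat T\hat g_j=\phi_j\hat g_j$. By independence, the $\hat g_j$ form a basis. The residue of (12) at $x=\phi_j$ gives $\hat V\hat g_j=K(y,\phi_j)\hat g_j$ for all $y$. Hence $p(\phi_j)=0$ and $\hat V=\mu+\lambda\hat T$. A unitary change of the bath modes diagonalises both matrices, after which (13) holds for the modes as well.

If $\theta_*\ne1$, the $(*,*)$ component of (S2) also applies. It reads

$$V_{**}=K(x,y)+K(y,x)=2(\mu+p_1)-(\lambda+2\theta_*)(x+y).$$

Restoring the constant $c$, we arrive at

$$H=\frac c2N(N-1)+\omega N_*+\frac{V_{**}}2N_*(N_*-1)+\sum_{k\ne*}\Big[\big(f_k+(\mu+\lambda f_k)N_*\big)N_k+g_kb_k^\dagger b_*+\bar g_kb_*^\dagger b_k\Big],\tag{15}$$

subject to (13) and

$$\text{either }\ \theta_*=1,\qquad\text{or }\ \lambda=-2\theta_*\ \text{ and }\ V_{**}=2(\mu+p_1).\tag{16}$$

Conversely, these conditions give every component of (S2). Condition (S1) holds with $\varepsilon=y$ and $w=\omega-y+\sum_k|g_k|^2/(y-f_k)$. This function has $n$ simple real zeros, which gives (S3).

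### 3.4 The solvability conditions

We have proved the following.

**Theorem 1.** *Let $H$ be of the form (1), with at least six levels and $T$ irreducible. Then $H$ is solvable by the product ansatz if and only if it is of one of two types.*

- ***Type I.** The couplings are given by (9) and (11), with distinct $z_k$, nonzero $r_k$, and a function $w$ having $n$ distinct zeros on the sphere.*
- ***Type II.** After a unitary change of the modes if necessary, $H$ is (15), with distinct $f_k$, nonzero $g_k$, and conditions (13) and (16).*

*In particular, a solvable Hamiltonian contains at most two modes.*

The last statement holds because the modes sit at distinct zeros of a nonzero polynomial of degree at most two. If the centre is itself a mode, that polynomial has degree at most one.

The parameters of type I may be complex. Real parameters, with all $w_k$ of one sign and $r_k=|w_k|^{1/2}$, always give a Hermitian example. These are the linear combinations of Richardson–Gaudin operators [4–6], with modes arising by contraction as in [9–12]. Type II with $\lambda=-2\theta_*$ is the central spin member of the same class.

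## 4 The hard-core molecule family

When $\theta_*=1$, the parameter $\lambda$ is free. Set $c=0$. By (4) and (14), the eigenstates are

$$|\Psi\rangle=\prod_{j=1}^M\Big(b_*^\dagger+\sum_{k\neq*}\frac{g_kb_k^\dagger}{y_j-f_k}\Big)|0\rangle,\qquad E=\sum_jy_j,\tag{17}$$

where

$$\omega-y_j+\sum_{k\neq*}\frac{|g_k|^2}{y_j-f_k}+\sum_{l\ne j}\Big(\mu+\lambda y_l-\frac{2p(y_l)}{y_j-y_l}\Big)=0.\tag{18}$$

The simplest member has $\lambda=\mu=0$ and hard-core levels:

$$H=\omega N_*+\sum_k\big(f_kN_k+g_kb_k^\dagger b_*+\bar g_kb_*^\dagger b_k\big),\qquad |g_k|^2=\Gamma-(f_k-f_c)^2,\tag{19}$$

with arbitrary constants $\Gamma$ and $f_c$. It has the form of (2) with $\sigma=0$ in the limit of infinite molecular repulsion, $\kappa\to\infty$ with $\alpha+\kappa=\omega$ fixed. The linear law in (3) is replaced by a semicircle law.

**Conserved operators.** Let $H'$ be any operator of the form (1), with complex coefficients $T',V'$, that commutes with $H$. For bath sites $i\ne k$ put $W_{ik}=g_iT'_{*k}-T'_{i*}\bar g_k$. The matrix element of $[H,H']$ from $b_k^\dagger|0\rangle$ to $b_i^\dagger|0\rangle$ gives

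$$(f_i-f_k)T'_{ik}+W_{ik}=0.$$

The element from $b_k^\dagger b_*^\dagger|0\rangle$ to $b_i^\dagger b_*^\dagger|0\rangle$ gives

$$(1+\lambda)(f_i-f_k)T'_{ik}-W_{ik}=0.$$

For $\lambda\ne-2$ it follows that $T'_{ik}=W_{ik}=0$. All the ratios $T'_{i*}/g_i$ and $T'_{*k}/\bar g_k$ then have a common value $\nu$, so $H'-\nu H$ is diagonal in the occupation basis. The hopping in $H$ connects all occupation states with the same $N$. Hence $H'-\nu H$ is a function of $N$.

**Completeness.** Suppose all sites are hard-core and $\lambda\ne-1$. We continue solutions from a decoupled limit, as is standard for Richardson's equations.

Put $\tau=1/\omega$. Fix an occupation state with occupied bath set $S$ and central occupation $n_*\in\{0,1\}$. Set $y_k=f_k+\tau\zeta_k$ for $k\in S$. If $n_*=1$, include one more rapidity $y_*=\tau^{-1}+\zeta_*$.

Multiply the equation (18) for each $y_k$ by $\tau$. The system is then analytic at $\tau=0$, where it reduces to

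$$1-n_*(\lambda+2)+\frac{|g_k|^2}{\zeta_k}=0,\qquad \zeta_*=\sum_{k\in S}(\mu+\lambda f_k).$$

This has a solution with invertible Jacobian, so it continues to small $\tau$. After rescaling, the factors of (17) tend to $b_k^\dagger$ and $b_*^\dagger$. The Bethe states therefore tend to the occupation basis, and they form a basis for all large $|\omega|$.

The set of complex $\omega$ for which solutions of (18) supply a basis is constructible, by Chevalley's theorem. An infinite constructible subset of $\mathbb C$ has finite complement. We conclude:

**Theorem 2.** *Let $H$ be of type II with $\theta_*=1$.*

1. *If $\lambda\ne-2$, every operator of the form (1) commuting with $H$ is a multiple of $H$ plus a function of $N$. Thus $H$ belongs to no Richardson–Gaudin family of such operators.*
2. *If all sites are hard-core and $\lambda\ne-1$, then for all but finitely many $\omega$ the states (17), with distinct roots of (18), form an eigenbasis.*

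## 5 Recovering the BCS-BEC solvability conditions

### 5.1 Non-separable pair scattering

Take hard-core levels and one mode, labelled $0$. Allow arbitrary hopping, but keep only the density interaction present in (2):

$$H=\sum_{i,k}T_{ik}b_i^\dagger b_k+\kappa N_0(N_0-1).\tag{20}$$

Suppose $H$ is solvable by the product ansatz.

In Case 2 we must have $c=\lambda=\mu=0$. If the centre is the mode, then (13) and (16) give $|g_k|^2=p_0+\kappa f_k$. This is the $\sigma=0$ family of [14]. If the centre is a level, we obtain the semicircle law, with $\kappa=0$ and the mode at a zero of $p$.

In Case 1, the condition $V_{km}=0$ says that $cz_k+e_kP(z_k,z_m)$ is symmetric in $k$ and $m$. It is affine in $z_m$, hence also in $z_k$. Writing $P(x,y)=P_0(x)+yP_1(x)$, we get $e_kP_j(z_k)=\ell_j(z_k)$ for affine functions $\ell_0,\ell_1$.

If $P_0$ and $P_1$ were linearly independent, the identity $\ell_0P_1=\ell_1P_0$ would make $e_k$ constant. So they are proportional. They are not both zero, since $p\not\equiv0$. As $|J|\ge2$, it follows that $e_k$ is a nonconstant Möbius function of $z_k$. Choose that function as the coordinate, so that $e_k=z_k$ and $X_{km}=1$ for $k\ne m$.

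Now $V_{km}=0$ gives $2p(x,y)=c+a(x+y)$. By (11),

$$2\kappa=V_{00}=2p(z_0,z_0)=0,\qquad w_k=a(z_k-z_0)\quad(k\neq0).$$

Hermiticity of (9) forces $w_m=\sigma|r_m|^2$ for all $m$, with one real $\sigma\ne0$. Thus

$$T_{km}=F_k\delta_{km}-\sigma r_k\bar r_m,\qquad F_k-F_0=\nu|r_k|^2\quad(k\ne0),$$

for a constant $\nu$. Choosing $r_0>0$, this is (2) with $g_k=r_k$, $\beta=\sigma r_0$ and $f_k=\alpha+\beta^2/\sigma+\nu|g_k|^2$. It is the $\kappa=0$ family of [14] with $c_2=1/\nu$, or its flat-band limit $\nu=0$.

**Theorem 3.** *If (20) is solvable by the product ansatz, then it is one of the following: the $\sigma=0$ family of [14]; the $\kappa=0$ family of [14] or its flat-band limit; or the semicircle model (19) with a mode attached to the centre at energy $f_c\pm\sqrt\Gamma$.*

### 5.2 A single factorised eigenstate

For the Hamiltonian (2) we can dispense with (S1)–(S3) altogether. The related inverse problem for products of identical factors is studied in [18].

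Assume $\beta\ne0$, all $g_k\ne0$, and distinct $f_k$. Write $\ell(u)=\sum_{k\ge1}g_ku_kb_k^\dagger$ and $\Delta=\beta b_0^\dagger+\sigma Q$. Products of vectors inside $\ell$ are taken componentwise. Let $CC'|0\rangle$ be an eigenstate with energy $E$, where

$$C=\gamma b_0^\dagger+\ell(u),\qquad C'=\gamma'b_0^\dagger+\ell(v).$$

Call it *nondegenerate* if no nontrivial combination of $u,v,\mathbf 1$ vanishes outside a set of six levels. Bethe states with distinct finite rapidities, different from the $f_k$, are nondegenerate when $L\ge9$.

The eigenvalue equation is

$$C_1C'+CC_1'+2\kappa\gamma\gamma'(b_0^\dagger)^2+2\Delta\,\ell(|g|^2uv)-ECC'=0,\tag{21}$$

where

$$C_1=\ell(fu)+(\alpha+\kappa)\gamma b_0^\dagger-\beta\gamma Q-\Delta\sum_k|g_k|^2u_k,$$

and $C_1'$ is defined likewise.

Regard the creation operators as free commuting variables. The left side of (21) is then a diagonal form $\sum_{k\geq1}S_k(b_k^\dagger)^2$ that vanishes whenever $b_0^\dagger,Q,C,C'$ do. For a nondegenerate state, Lemma 1 gives $S=0$. So (21) is a polynomial identity.

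Reduce it modulo $b_0^\dagger$ and $Q$. Unique factorisation shows that $(f_k-y)u_k$ and $(f_k-y')v_k$ are independent of $k$, for some $y,y'$ with $y+y'=E$. Nondegeneracy makes both constants nonzero, so we may take $u_k=1/(f_k-y)$ and $v_k=1/(f_k-y')$.

Modulo $\Delta$ we then have $C_1-yC\equiv\chi Q$, where

$$\chi=1-\gamma\,\frac{\beta^2+\sigma(\alpha+\kappa-y)}{\beta},$$

and similarly for $\chi'$. Equation (21) reduces to

$$\chi C'+\chi'C+2\kappa\sigma^2\beta^{-2}\gamma\gamma'Q\equiv0\pmod\Delta .$$

Since $u,v,\mathbf 1$ are independent, $\chi=\chi'=0$. This gives $\gamma\gamma'\ne0$, and then $\kappa\sigma=0$.

Write $C_1-yC=\nu\Delta$ and $C_1'-y'C'=\nu'\Delta$. Since $\kappa b_0^\dagger=\kappa\Delta/\beta$, we can divide (21) by $\Delta$:

$$\nu C'+\nu'C+2\kappa\beta^{-1}\gamma\gamma'b_0^\dagger+2\ell(|g|^2uv)=0.$$

The level components give $|g_k|^2=c_2f_k-c_1$, with $2c_2=-(\nu+\nu')$ and $2c_1=-(\nu y+\nu'y')$. The mode component, together with $\beta/\gamma=\beta^2+\sigma(\alpha-y)$ and its primed version, gives the last equation of (3).

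**Theorem 4.** *Let $\beta\neq0$, let all $g_k\neq0$, and let the $f_k$ be distinct. If (2) has one nondegenerate factorised two-pair eigenstate, then conditions (3) hold. In particular, no such state exists when $\kappa\sigma\ne0$.*

## 6 Final Remarks

The table places the solvable models within the classification.

| Type | Specialisation | Model |
|---|---|---|
| I | general | Richardson–Gaudin [4–6,9–12], at most two modes |
| I | $e_k=z_k$, $V=0$, one mode | $\kappa=0$ family of [14] |
| II | centre a mode, $\mu=0$, hard-core bath | $\sigma=0$ family of [14] |
| II | hard-core centre, $\lambda=-2$ | XXZ central spin model |
| II | hard-core centre, $\lambda\ne-2$ | new family, including (19) |

The new family has a hidden relation to the known one. For (19),

$$(2N_*-1)(H-E)=\sum_k\big(\bar g_kb_*^\dagger b_k-g_kb_k^\dagger b_*\big)+(2N_*-1)\sum_kf_kN_k+(\omega-2E)N_*+E .$$

The right side is an XXZ Gaudin operator with imaginary transverse couplings and an energy-dependent field. This exchange of an energy with a coupling is an instance of the coupling-constant metamorphosis of [19]. It produces a two-body Hamiltonian here because $(2N_*-1)^2=1$.

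Theorem 1 concerns products of operators linear in the $b_k^\dagger$. Solutions of a different form, such as that of the Russian doll model [20], lie outside it. We have not treated systems with fewer than six levels, nor completeness of the new family for $\lambda=-1$ or for a bath that is not hard-core.
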